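\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\red}{\mathrm{red}}
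\newcommand{\alb}{\mathrm{alb}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\title{Quantum cohomology of Hilbert schemes of abelian surfaces and generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give closed formulas for the reduced two- and three-point genus zero Gromov--Witten invariants of the Hilbert scheme of $n$ points of an abelian surface. They hold for all $n$, all insertions, and all curve classes not contracted by the Hilbert--Chow morphism. The formulas are built from the solutions of the Kaneko--Zagier equation for Jacobi forms. They determine the quantum product on the translation invariant cohomology of generalized Kummer varieties in these classes, and yield a Yau--Zaslow formula for these varieties.
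\end{abstract}

\section{Introduction}
\subsection{Abelian surfaces}
Counts of curves on an abelian surface $A$ are governed by quasi-modular forms \cite{BL,BOPY}. Curves equipped with a degree $n$ map to $\p^1$ correspond to rational curves in the Hilbert scheme $A^{[n]}$. These lie in the fibers of the summation map $\alb\colon A^{[n]}\to A$, which are the generalized Kummer varieties.

Let $S$ be a projective K3 or abelian surface. A genus $0$ map $C\to S^{[n]}$ is given by a curve $Y\subset S\times C$. Its class is the pair $(\beta,k)$, where $\beta\in H_2(S,\BZ)$ is the pushforward of $[Y]$ and $k=\chi(\CO_Y)-n$. The reduced Gromov--Witten invariants are
\[
\langle\gamma_1,\dots,\gamma_N\rangle_{\beta,k}=\int_{[\Mbar_{0,N}(S^{[n]},(\beta,k))]^{\red}}\prod_i\ev_i^*(\gamma_i).
\]
Throughout, $\beta$ is effective and nonzero. The case $\beta=0$ is a local problem modeled on $(\BC^2)^{[n]}$ \cite{OkP}, and we do not consider it. Define an operator $Z_\beta$ and a product $*_\beta$ on $H^*(S^{[n]})((p))$ by
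\[
\int\gamma_1\, Z_\beta(\gamma_2)=\sum_k\langle\gamma_1,\gamma_2\rangle_{\beta,k}(-p)^k,\qquad
\int\gamma_1\,(\gamma_2*_\beta\gamma_3)=\sum_k\langle\gamma_1,\gamma_2,\gamma_3\rangle_{\beta,k}(-p)^k.
\]
The $*_\beta$ are the terms of the reduced quantum product, and the $Z_\beta$ describe quantum multiplication by divisors.

For K3 surfaces a formula for $Z_\beta$ was conjectured by Oberdieck \cite{O1} and made explicit by van Ittersum, Oberdieck and Pixton \cite{vIOP}. For abelian surfaces and $n\geq3$ we know of no earlier formula, even a conjectural one. In this paper we compute $Z_\beta$ and $*_\beta$ for abelian surfaces.

\subsection{The two-point function}
Let $D_\tau=q\frac{d}{dq}$ and
\[
\Theta=(p^{1/2}-p^{-1/2})\prod_{m\ge1}\frac{(1-pq^m)(1-p^{-1}q^m)}{(1-q^m)^2},\qquad F=\frac{D_\tau^2\Theta}{\Theta},\qquad r=\sqrt F .
\]
Following \cite{vIOP}, define $\varphi_i=p^{i/2}-p^{-i/2}+O(q)$ and $\varphi_{i,j}=O(q)$ by
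\begin{equation}\label{KZ}
D_\tau^2\varphi_i=i^2F\varphi_i,\qquad D_\tau\varphi_{i,j}=D_\tau\varphi_i\,D_\tau\varphi_j+ijF\varphi_i\varphi_j .
\end{equation}
It is proved there that $\varphi_i$ and $\varphi_{i,j}-|i|\delta_{i+j,0}$ are quasi-Jacobi forms of weight $-1$ and $0$, and of index $|i|/2$ and $(|i|+|j|)/2$. Put $\G=1-\varphi_{1,-1}$. For a variable $X$ and $i,j\neq0$ let
\[
\Psi_{0i}=\Psi_{i0}=X^i\frac{\varphi_i}{i},\quad
\Psi_{ij}=X^{i+j}\frac{\varphi_{i,j}-|i|\delta_{i+j,0}}{ij},\quad
\omega_i^\pm=X^i\Big(\frac{D_\tau\varphi_i}{i}\pm r\varphi_i\Big),\quad \omega_0^\pm=1.
\]

Let $\Fq_m(\gamma)$ be the Nakajima creation operators, so that $\int\Fq_m(\gamma)1\cdot\Fq_m(\gamma')1=(-1)^{m-1}m\int\gamma\gamma'$. For $i\neq0$ let
\[
u_i=s_i+\theta_i+x_i+\lambda_i+y_i\,\pt
\]
be a generic class on the surface, written in its components of degree $0,\dots,4$. Odd classes are given odd coordinates, so that all these elements commute. Set
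\[
|u\rangle_+=\exp\Big(\sum_{m>0}\frac{(-1)^m}{m}\Fq_m(u_m)\Big)1,\qquad
|u\rangle_-=\exp\Big(\sum_{m>0}\frac1m\Fq_m(u_{-m})\Big)1 .
\]
The \emph{kernel} $\langle W\rangle=\sum_n\int_{S^{[n]}}|u\rangle_+\cdot W|u\rangle_-$ of an operator $W$ is the generating series of its matrix entries in the Nakajima basis.

Let $P$ be the first Chern class of the Poincar\'e bundle on $A\times\widehat A$. We put $\theta_0=P$, $x_0=\beta$, $\lambda_0=0$, and define
\begin{gather*}
\CQ=-\frac12\sum_{(i,j)\neq(0,0)}\Psi_{ij}\int_A(x_ix_j+2\theta_i\lambda_j)+\sum_{i,j\neq0}\frac ij\Psi_{ij}s_iy_j,\\
\theta_\pm=\sum_i\omega_i^\pm\theta_i,\quad x_\pm=\sum_i\omega^\pm_ix_i,\quad
Y_\pm=\pm2r\sum_{i\ne0}i\omega_i^\pm s_i,\quad \zeta_\pm=\pm\frac1{2r}\sum_{i\neq0}\frac{\omega_i^\pm y_i}{i},\\
c_\pm=\frac12\int_A\theta_\pm^2x_\pm,\quad v_\pm=\frac1{24}\int_A\theta_\pm^4,\quad \mu=\frac14\int_A\theta_+^2\theta_-^2,\quad
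H_\pm=Y_\pm+c_\pm+v_\pm\zeta_\pm,\\
\CV=\frac1{4F}\Big(H_+H_-+\frac{D_\tau F}{4F}(v_++\mu+v_-)\Big).
\end{gather*}
The expression $\CV$ is even in $r$, so its coefficients are Laurent series in $q$. Our first main result is the following.

\begin{thm}\label{thm:two}
Let $W_\beta$ be the operator with kernel
\[
\langle W_\beta\rangle=\Coeff_{q^{\beta^2/2}X^0}\int_{\widehat A}\CV\,e^{\CQ}.
\]
Then on $H^*(A^{[n]})$ we have
\[
Z_\beta=\sum_{d|\beta}\frac1d\Big(W_{\beta/d}+\Coeff_{q^{\beta^2/2d^2}}\big(n\Theta^2\G^{n-1}\big)\,\mathrm{id}\Big)\Big|_{p\mapsto p^d}.
\]
\end{thm}

For even insertions the formula is much shorter, and the denominator $F$ can always be removed.

\begin{cor}\label{cor}
\emph{(a)} If $\theta_i=\lambda_i=0$ for all $i\neq0$, then
\[
\langle W_\beta\rangle=\Coeff_{q^{\beta^2/2}X^0}\ e^{\CQ}\sum_{i,j\neq0}X^{i+j}\varphi_i\varphi_j\Big(\frac ijs_iy_j-\frac12\int_Ax_ix_j\Big).
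\]
\emph{(b)} Every matrix entry of $W_\beta$ on $H^*(A^{[n]})$ is a finite sum of terms $f(\beta)\Coeff_{q^{\beta^2/2}}(\phi)$, where $f$ is a homogeneous polynomial on $H^2(A)$ and $\phi$ is a quasi-Jacobi form of index $n$ and weight $-2-\deg f$.
\end{cor}

\subsection{The quantum product}
Let $\mathbf 1=e^{\Fq_1(1)}1$ be the unit of $\prod_nH^*(S^{[n]})$, and let $\CH$ be the span of all Nakajima monomials applied to $\mathbf 1$. By \cite{LQW2} it is a subring, and it surjects onto each factor. When $|u\rangle_-$ is expanded around $s_{-1}=1$, its coefficients form a basis of $\CH$. So a linear map on $\CH$ is again determined by its kernel.

Let $\CV+\rho\CV_1+\rho^2\CV_2$ be the result of replacing $\zeta_\pm$ by $\zeta_\pm\pm\rho/2r$ in $\CV$, and let $T=\sum_{i\ne0}X^i\varphi_is_i$.

\begin{thm}\label{thm:three}
Let $N_\beta\colon\CH\to\prod_nH^*(A^{[n]})((p))$ be the map with kernel
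\[
\langle N_\beta\rangle=\Coeff_{q^{\beta^2/2}X^0}\int_{\widehat A}\Big(\frac{\CV}{T}-\frac{\CV_1}{T^2}+\frac{2\CV_2}{T^3}\Big)e^{\CQ},
\]
expanded around $s_{-1}=1$. Then for all $\gamma,\gamma'\in\CH$,
\begin{equation}\label{product}
\gamma*_\beta\gamma'=\sum_{d|\beta}\Big(N_{\beta/d}(\gamma\gamma')-N_{\beta/d}(\gamma)\gamma'-\gamma N_{\beta/d}(\gamma')\Big)\Big|_{p\mapsto p^d}.
\end{equation}
\end{thm}

\subsection{Generalized Kummer varieties}
Let $n\geq3$ and $K=\alb^{-1}(0)$. The group $\Gamma=A[n]$ acts on $K$ by translation, and $A^{[n]}=(A\times K)/\Gamma$. Hence $H^*(A^{[n]})=H^*(A)\otimes H^*(K)^\Gamma$. The spaces of genus $0$ maps are related in the same way, and $(\beta,k)$ determines a curve class on $K$. Theorems~\ref{thm:two} and~\ref{thm:three} therefore give all two- and three-point invariants of $K$ with $\Gamma$-invariant insertions. By Markman's monodromy theorem \cite{Mar} and Eichler's criterion, every effective curve class of positive square on a variety of generalized Kummer type deforms to a class considered here.

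\begin{thm}\label{thm:kum}
\emph{(a)} Let $\beta$ be primitive and let $(\beta,k)^\vee\in H^2(K,\mathbb Q)$ be the Beauville--Bogomolov dual of $(\beta,k)$. Then
\[
\ev_*[\Mbar_{0,1}(K,(\beta,k))]^{\red}=\Coeff_{q^{\beta^2/2}(-p)^k}\big(n\Theta^4\G^{n-2}\big)\cdot(\beta,k)^\vee .
\]
\emph{(b)} If $\gcd(n,\beta^2/2)=1$, the two-point operator of $K$ acts on every nontrivial $\Gamma$-isotypic component of $H^*(K)$ by the scalar
$\sum_{d|\beta}\frac1d\Coeff_{q^{\beta^2/2d^2}}(n\Theta^2\G^{n-1})|_{p\mapsto p^d}$.
\end{thm}

Part (a) is a Yau--Zaslow formula; see \cite{OSY} for the case of K3$^{[n]}$. Under the assumption of (b) we obtain quantum multiplication by divisors on all of $H^*(K)$. For the other classes we do not determine the action on the non-invariant cohomology.

\subsection{Earlier work and the method}
For K3 surfaces the quasi-Jacobi property of the two- and three-point functions is proved in \cite{O2}. For abelian surfaces the case $n=2$ reduces to the Kummer surface, compare \cite{BOPY}.

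Our proof starts from known geometry: Nesterov's wall-crossing \cite{N1,N2}, and the reduction to nested Hilbert schemes by cosections due to Pandharipande--Thomas \cite{PT} and Oberdieck \cite{O3}. Oberdieck and Pandharipande \cite{OP} recently used cosections and universality to prove a sheaf-theoretic multiple cover formula for K3 and abelian surfaces. The sums over $d|\beta$ above are of this kind. The way we obtain products from descendents follows \cite{PSZ}.

The new step is the evaluation of the resulting integrals. In the spirit of \cite{EGL} we express them through one potential $\Phi$ that does not depend on the surface. A dimension constraint on K3 surfaces forces the Hessian of $\Phi$ to move in a two-parameter family. The symmetry of the third derivatives then gives exactly the equations \eqref{KZ}, much as for hydrodynamic reductions \cite{GiTs}. On an abelian surface the third and fourth derivatives of $\Phi$ contribute as well, and they produce $\CV$. The shape of $H_\pm$ was suggested by the interaction vertex of the light-cone superstring \cite{GSB}, but no physics is used in the proofs.

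\section{Preliminaries}
\subsection{Descendents}
Let $\mathbb D$ be the free supercommutative algebra on the K\"unneth components of formal classes $\ch_2,\ch_3,\ldots\in H^*(S)\otimes\mathbb D$. An element $\sigma\in\mathbb D$ and a $K$-theory class $G$ on $S\times B$ give a class $\sigma(G)\in H^*(B)$. Let $I=I_Z$ be the universal ideal sheaf on $S\times S^{[n]}$. By Lehn \cite{Lehn},
\begin{equation}\label{lehn}
\Big[-\int_S\gamma\,\ch_2(I),\ \Fq_m(\gamma')\Big]=m\,\Fq_m(\gamma\gamma').
\end{equation}

More generally, by \cite[Thm.~4.6]{LQW1}, multiplication by $\int_S\gamma\,\ch_k(I)$ is a universal sum of normally ordered monomials in the Heisenberg operators. These have length $k$ and label $\Delta_*\gamma$, or length $k-2$ and label $\Delta_*(c_2\gamma)$. All monomials of length $k$ that preserve $n$ occur. The formula is additive, so it also holds for disjoint unions of K3 or abelian surfaces.

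Apply a product of such operators to $\mathbf 1$. The total weight of the remaining creation operators is the number of annihilators contracted with $\mathbf 1$. It is maximal only for the term in which each $\ch_k$ is replaced by a nonzero multiple of $\Fq_{k-1}$. Induction on the weight gives the following facts, compare \cite{LQW2}.
\begin{itemize}
\item The map $\sigma\mapsto\sigma(I)$ is an isomorphism $\mathbb D\cong\CH$.
\item A Nakajima monomial applied to $\mathbf 1$ is a universal polynomial in classes $\int_S\gamma\prod_a\ch_{k_a}(I)$, where $\gamma$ is a monomial in its labels and $c_2(S)$.
\item The integral over $S^{[n]}$ of such a polynomial is a universal polynomial in integrals over $S$ of monomials in the labels and $c_2(S)$.
\end{itemize}

\begin{lemma}\label{lem:lift}
There is a universal power series $\Omega$ in $\bar u_{-2},\bar u_{-3},\dots$, with coefficients polynomial in $c_2,\ch_2,\ch_3,\dots$, such that for $\bar u_i=u_iu_{-1}^i$ the element
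\[
\sigma_u=\exp\int_S\big(-\ch_2\log u_{-1}+\Omega\big)
\]
satisfies $\sigma_u(I)=|u\rangle_-$. It is homogeneous of degree $2$ if $\deg\bar u_i=i+1$, $\deg c_2=2$, $\deg\ch_k=k$.
\end{lemma}
\begin{proof}
By \eqref{lehn} we may assume $u_{-1}=1$. Each coefficient of the cup product logarithm of $|u\rangle_-$ is a universal polynomial $f(\mathbf z)$ in classes $\mathbf z$ as above. Replace $S$ by $N$ disjoint copies of itself and restrict to the diagonal $S^{[n]}\subset(S^{[n]})^N$. This multiplies the logarithm and each of the classes $\mathbf z$ by $N$. So $f(N\mathbf z)=Nf(\mathbf z)$ for all $N$, and we may replace $f$ by its linear part. All steps respect the degree.
\end{proof}

\subsection{Quasimaps}
Let $M=S^{[n]}$. A quasimap from a prestable marked curve $C$ of genus $0$ is a subscheme $Y\subset S\times C$ of dimension at most $1$ which is flat of degree $n$ over $C$ outside finitely many smooth unmarked points. Its class is defined as for maps. Let $Q_N(\beta,k)$ be the space of stable $N$-marked quasimaps. For $N=2,3$ these are the rubber and the three-fold relative Donaldson--Thomas spaces of $S\times\p^1$.

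Every nonconstant piece of a quasimap gives a surjective cosection of the obstruction sheaf, and reduced classes are defined as in \cite{KL}. Therefore, in localization and degeneration formulas for reduced classes, all terms with two nonconstant pieces vanish \cite{MPT,N2}.

Let $\BC^*$ act on $\p^1$ with tangent weight $\Ft$ at $0$. Let $\mathsf F_{\beta,k}$ be the fixed locus in the space of quasimaps from the parametrized $\p^1$ that are flat over $\infty$, and let $\CI$ be the universal ideal sheaf. For $\sigma\in\mathbb D$ define the vertex
\[
V_{\beta,k}(\sigma)=\ev_{\infty*}\frac{\sigma(\CI|_{S\times0})\cap[\mathsf F_{\beta,k}]^{\red}}{e(N^{\mathrm{vir}})}\in H^*(M)[\Ft^{\pm1}].
\]
It has degree $\deg\sigma-1$. Hence $\varrho_{\beta,k}=\Coeff_{\Ft^{-1}}V_{\beta,k}(1)$ is a number.

\begin{prop}\label{prop:wc}
In the homology of $M\times_{\mathrm{Alb}(S)}M$ we have
\[
\ev_*[Q_2(\beta,k)]^{\red}=\ev_*[\Mbar_{0,2}(M,(\beta,k))]^{\red}+\varrho_{\beta,k}[\Delta_M].
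\]
The three-point invariants of quasimaps and of stable maps agree.
\end{prop}
\begin{proof}
The reduced wall-crossing formula \cite{N2} expresses the difference of the two theories as the contribution of constant maps with one additional marking. This marking carries the class $[\Ft V_{\beta,k}(1)]_{\Ft^{\geq0}}=\varrho_{\beta,k}\cdot1$, which gives both claims.

The formula is stated in \cite{N1,N2} for $h^1(S)=0$, so the abelian case needs an argument. Its proof is Zhou's localization on master spaces \cite{Zhou}. This is an identity of cycles and requires the following three inputs, which we check in rank one and genus $0$.

\emph{Obstruction theory.} We use the usual one, $\RHom(\CI,\CI)_0[1]$, relative to the stack of curves. It is perfect and compatible with splitting nodes for any $S$ \cite{LW,MPT}. For a map $f$ it equals $R\Gamma(f^*T_M)$.

\emph{Cosection.} As $C$ has genus $0$, the class $\ch(\CI)$ has no odd K\"unneth components, and $H^3(\Omega_S^1\boxplus\omega_C)=H^2(\CO_S)$. Given this, the construction of the semiregularity cosection and the proof of its surjectivity in \cite[Sec.~2--3]{N2} use only the symplectic form of $S$.

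\emph{Properness.} For a nonconstant quasimap of class $(\beta',k')$ the integer $k'$ is bounded below in terms of $\beta'$, and is positive if $\beta'=0$. So $(\beta,k)$ has finitely many decompositions into such classes. For $m\gg0$ send $Y$ to the quotient
\[
H^0(\CO_S(m))\otimes\CO_C\to \mathrm{pr}_{C*}\CO_Y(m).
\]
This is a quasimap to a Grassmannian, and we use it to define degrees, lengths and $\epsilon$-stability. Over a finite type stack of curves, this construction is a closed embedding of the relative Hilbert scheme into the relative Quot scheme. Moreover $Y$ is flat exactly where the quotient is locally free.

The $\epsilon$-stable spaces and master spaces of the Grassmannian are proper \cite{Zhou}. Take the limit there of a one-parameter family of our quasimaps. Mark the base points of the generic fiber, and pass to a model of the curve that also dominates the stable map limit. This shows that the components of positive degree in the limit give a decomposition of $(\beta,k)$. The other components have at least three special points. So the number of components is bounded independently of $m$, and the closed embedding above applies. Hence our spaces are closed in those of the Grassmannian, and are proper.
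\end{proof}

\section{A universal potential}
\subsection{Nested Hilbert schemes}
Let $S_\beta^{[n',n]}$ parametrize inclusions $I'=I_{Z'}(-C)\subset I=I_Z$, where $Z',Z$ have length $n',n$ and $[C]=\beta$. Let $\pi$ be the projection to $S^{[n]}$. For a character $e^t$ put
\[
\CK=\RHom_S(I',I/I'),\qquad G=I'+e^t(I-I').
\]
With $k=\chi(I/I')=n'-n-\beta^2/2$ we define
\[
U_\beta(\sigma)=\sum_kp^k\,\pi_*\Big(e(\CK e^t)\,\sigma(G)\cap[S_\beta^{[n',n]}]^{\red}\Big).
\]
From now on we \emph{define} $W_\beta=-\Coeff_{t^{-1}}U_\beta$ and $N_\beta=\Coeff_{t^0}U_\beta$. We will show that they have the kernels stated in the introduction.

\begin{prop}\label{prop:loc}
The class $W_\beta(\sigma)\in H^*(S^{[n]})((p))$ depends only on $\sigma(I)\in H^*(S^{[n]})$ and has the same degree. Formula \eqref{product} holds, and
\[
Z_\beta=\sum_{d|\beta}\frac1d\big(W_{\beta/d}-W_{\beta/d}(1)\,\mathrm{id}\big)\big|_{p\mapsto p^d}.
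\]
\end{prop}
\begin{proof}
A point of $\mathsf F_{\beta,k}$ is a chain of ideals $I_0\subset I_1\subset\cdots$ which stabilizes at $I$. The fixed obstruction space surjects onto the trace-free part of the kernel of
\[
\bigoplus\nolimits_j\Ext^2(I_j,I_j)\to\bigoplus\nolimits_j\Ext^2(I_j,I_{j+1}).
\]
By Serre duality this gives one cosection for each proper inclusion. As in \cite{PT,O3}, only the chains $I_0=\dots=I_{d-1}=I'\subsetneq I_d=I$ contribute. They form the schemes $S_{\beta'}^{[n',n]}$ with $(\beta,k)=d(\beta',k')$. With $\mathsf s=e^{-\Ft}$ we have $\CI|_{S\times0}=I'+\mathsf s^d(I-I')$ and
\[
T^{\mathrm{vir}}=T_M+\CK(1+\mathsf s+\dots+\mathsf s^{d-1})-\CK^\vee(\mathsf s^{-1}+\dots+\mathsf s^{-d}).
\]
Since $\CK$ has rank $k'+\beta'^2\equiv k'\bmod 2$, we get $1/e(N^{\mathrm{vir}})=(-1)^ke(\CK\mathsf s^d)$. Hence
\begin{equation}\label{VU}
\sum_k(-p)^kV_{\beta,k}=\sum_{d|\beta}U_{\beta/d}\big|_{p\mapsto p^d,\ t\mapsto-d\Ft}.
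\end{equation}

Now consider $S\times\p^1$ relative to $S\times\infty$. Insert $\sigma$ at $0$ and push forward to $M$. The moduli space is proper, so the result is a polynomial in $\Ft$. By localization it is the sum of $V_{\beta,k}(\sigma)$ and the rubber term
\[
\ev_{2*}\Big(\frac{\ev_1^*\sigma(I)}{-\Ft-\psi_1}\cap[Q_2(\beta,k)]^{\red}\Big).
\]
So the two-point quasimap operator sends $\sigma(I)$ to $\Coeff_{\Ft^{-1}}V_{\beta,k}(\sigma)$. The claims on $W_\beta$ and $Z_\beta$ follow from \eqref{VU}, Proposition~\ref{prop:wc}, and induction on the divisibility of $\beta$.

We also see that the non-equivariant pushforward is $\Coeff_{\Ft^0}V_{\beta,k}(\sigma)$. For $\sigma=\sigma_1\sigma_2$, move the factors to different points and degenerate $\p^1$ to a three-pointed line with two caps. Exactly one of the three pieces is nonconstant. The three resulting terms give \eqref{product}.
\end{proof}

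\subsection{Universality}
Let $S_\beta$ be the Hilbert scheme of divisors and $\CL$ the line bundle of the universal divisor. We have $c_1(\CL)=\ell=h+\beta+P$, where $h$ is the hyperplane class of $S_\beta\to\mathrm{Pic}_\beta$, and $P=0$ for a K3 surface. Let
\[
\mathsf E=R\Gamma_S(\CL)-\RHom_S(I_{Z'},I_Z\otimes\CL).
\]
We use the following results of Gholampour and Thomas \cite{GT1,GT2}. They apply since $H^2(L)=0$ for all $L\in\mathrm{Pic}_\beta$.
\begin{itemize}
\item $[S_\beta^{[n',n]}]^{\red}$ pushes forward to $c_{n+n'}(\mathsf E)\cap[S^{[n']}\times S^{[n]}]\times[S_\beta]^{\red}$.
\item $\int_{[S_\beta]^{\red}}f(h)=\Res_{h=0}\int_{\mathrm{Pic}_\beta}f(h)/e(R\Gamma_S\CL)$, with $h$ a formal variable on the right.
\item $c_i(\mathsf E)=0$ for $i>n+n'$ on $S^{[n']}\times S^{[n]}\times\mathrm{Pic}_\beta$.
\end{itemize}
Their reduced class agrees with ours, because it depends only on the scheme and on the $K$-theory class $T_M+\CK$.

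In the next statement the $u_i$ also serve as scalar variables. Put $u_0=h$ and $\xi_i=u_i-\delta_{i,-1}$ for $i\neq0$. Let
\[
\Bbbk=\BC((p^{1/2})),\qquad w=h/t,\qquad R=\Bbbk[[w]][t^{\pm1}][[\xi]],
\]
and set $\deg t=1$, $\deg u_i=i+1$. Subscripts on $\Phi$ denote the derivatives $\partial_i=\partial/\partial u_i$ at fixed $t$.

\begin{prop}\label{prop:univ}
There are $\Phi',\Phi''\in R$, homogeneous of degree $2$ and $0$ and independent of $S$ and $\beta$, with the following property. Let $g''=\log$ and
\[
\Phi=g(h+t)-g(h)-\tfrac12h^2\log p+\Phi',\qquad B=\frac{h+t}{ht}\,e^{12\Phi''}.
\]
Then
\begin{equation}\label{univ}
\sum_n\int_{S^{[n]}}|u\rangle_+\,U_\beta(\sigma_u)=\Res_{h=0}\int_{\mathrm{Pic}_\beta}B^{\chi(\CO_S)}\exp\int_S\Phi\big|_{u_0=\ell},
\end{equation}
where $B$ is evaluated at, and $\Phi$ is Taylor expanded around, the scalar parts $(s_i,h)$. Moreover,
\begin{equation}\label{rot}
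\sum_ii\,u_i\Phi_i=th .
\end{equation}
\end{prop}
\begin{proof}
We have $\CK=R\Gamma\CL-R\Gamma\CO_S+T_{S^{[n']}}-\mathsf E$. So the left side of \eqref{univ} is
\[
\Res_{h=0}\int_{\mathrm{Pic}_\beta}\frac{p^{-\beta^2/2}\,e(R\Gamma\CL\,e^t)}{t^{\chi(\CO_S)}\,e(R\Gamma\CL)}\,\CE,
\]
where
\[
\CE=\sum_{n,n'}p^{n'-n}\int_{S^{[n']}\times S^{[n]}}|u\rangle_+\,\sigma_u(G)\,\frac{e(T_{S^{[n']}}e^t)\,c_{n+n'}(\mathsf E)}{e(\mathsf Ee^t)} .
\]
By Riemann--Roch the factor in front of $\CE$ gives the explicit terms of $\Phi$ and $B$. Since $\ch_2(G)=\ch_2(I)+t\ell$, equation \eqref{lehn} shows
\[
\CE(u)=\exp\Big(-t\int_S\ell\log u_{-1}\Big)\,\CE(\bar u).
\]
Apply Riemann--Roch and then Section~2.1 to each Hilbert scheme. The coefficients of $\log\CE(\bar u)$ become universal polynomials in integrals over $S$ of monomials in $\bar u_i,\ell,c_2$.

Every factor of the integrand of $\CE$ is multiplicative under disjoint union. For $c_{n+n'}(\mathsf E)$ this uses the vanishing of the higher Chern classes. Taking $N$ copies of $S$ as in Lemma~\ref{lem:lift}, we may keep only the linear terms. Thus $\log\CE(u)=\int_S(\Phi'+c_2\Phi'')$, where $\Phi'+th\log u_{-1}$ depends only on $\bar u_i,h,t$. This proves \eqref{univ} and \eqref{rot}. Homogeneity is a dimension count.
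\end{proof}

\section{The differential equation}
We now compute the Hessian of $\Phi$. Set
\[
q=\exp(-\Phi_{00}),\qquad X=-\Theta(p,q)/\Phi_{0,-1}.
\]
Then $q$ is $w$ times a unit of $R$, and $X=\Theta/t+O(\xi)$ by \eqref{rot}. Hence $R=\Bbbk[[q]][X^{\pm1}][[\xi]]$. Let $D_\tau$ and $D_X=X\frac{d}{dX}$ act at fixed $\xi$, and let $\CT$ be the coefficient of $q^0X^0$. Define $J$ by $dh\wedge dt=J\,d\log q\wedge d\log X$. By invariance of the residue under change of variables,
\begin{equation}\label{res}
-\Coeff_{t^{-1}}\Res_{h=0}f=\CT(Jf).
\end{equation}

\begin{thm}\label{thm:hess}
With $\Psi_{00}=\log q$ we have $\Phi_{ij}=-\Psi_{ij}$ for all $i,j\in\BZ$.
\end{thm}

\subsection{Rigidity}
Let $S$ be an elliptic K3 surface with section $\mathsf b$ and fiber $\mathsf f$, and let $\beta_N=\mathsf b+(N+1)\mathsf f$, so that $\beta_N^2=2N$. Let $\Delta=q\prod_m(1-q^m)^{24}$. We need two known evaluations, for $n\geq1$:
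\begin{align}
\sum_{N,k}\langle\Fq_1(\mathsf f)^n1,\Fq_1(\mathsf f)^n1\rangle_{\beta_N,k}(-p)^kq^N&=(-\Theta^2)^{n-1}/\Delta,\label{YZ}\\
\sum_k\langle\Fq_n(\mathsf f)1,\Fq_1(\mathsf f)^n1\rangle_{\mathsf b,k}(-p)^k&=(p^{1/2}-p^{-1/2})^{n-2}(p^{n/2}-p^{-n/2}).\label{MO}
\end{align}
The first is the Yau--Zaslow formula of \cite{O1}. The second is a case of the formula of Maulik and Oblomkov for the $A_1$ surface \cite{MO}; see \cite{O1} for its form on a K3 surface. In both cases the two insertions have intersection number zero, so these are also matrix entries of $W_\beta$.

\begin{lemma}\label{lem:rigid}
For $(i,j)\neq(0,0)$ we have $\Phi_{ij}=-X^{i+j}\psi_{ij}$ with $\psi_{ij}\in\Bbbk[[q]]$ independent of $\xi$. Moreover $\psi_{0,\pm1}=\Theta$.
\end{lemma}
\begin{proof}
Choose $L\in H^2(S,\BC)$ orthogonal to $\mathsf b,\mathsf f$ with $L^2=1$, and take $u_i=s_i+z_i\mathsf f+z_i'L$. With $\nu=JB^2\in q^{-1}R$, equations \eqref{univ} and \eqref{res} give
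\begin{equation}\label{K3}
\sum_{N\geq-1}\langle W_{\beta_N}\rangle q^N=\Coeff_{X^0}\ \nu\exp\Big(\sum_{i\neq0}\Phi_{0i}z_i+\frac12\sum_{i,j\neq0}\Phi_{ij}z_i'z_j'\Big).
\end{equation}
A Nakajima monomial on $S^{[n]}$ with labels in $H^0\oplus H^2$ has complex degree at most $n$, with equality only if all labels lie in $H^2$. Since $W_\beta$ preserves the degree, \emph{both sides of \eqref{K3} are independent of the $s_i$}, that is, of $\xi$.

Let $f^\circ$ be the value of $f(q,X,\xi)$ at $\xi=0$. By homogeneity $\nu^\circ$ does not depend on $X$, and $\Phi^\circ_{ij}=-X^{i+j}\psi_{ij}(q)$. We have $\psi_{0,-1}=\Theta$ by the definition of $X$. By \eqref{YZ}, $\nu^\circ(\psi_{01}\Theta)^n=-\Theta^{2n-2}/\Delta$ for all $n\geq1$. So
\[
\psi_{01}=\Theta,\qquad\nu^\circ=-1/(\Theta^2\Delta).
\]

Taking coefficients in $z_{\pm1}$ shows that $\Coeff_{X^0}(\nu X^{-a}\Phi_{01}^b)$ is independent of $\xi$ for all $a,b\geq0$. Suppose $\nu-\nu^\circ$ and $\Phi_{01}-\Phi_{01}^\circ$ have no terms of order less than $e$ in $\xi$, where $e\geq1$. Let $\dot\nu$ and $\dot\Phi$ be their terms of order $e$. Then
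\[
\Coeff_{X^0}\ X^{b-a}\big(\dot\nu+b\,\nu^\circ\dot\Phi/\Phi_{01}^\circ\big)=0 .
\]
Fixing $b-a$ and varying $b$ gives $\dot\nu=\dot\Phi=0$. By induction $\nu=\nu^\circ$ and $\Phi_{01}=-X\Theta$. Now \eqref{K3} shows that $\Coeff_{X^0}(X^{b-a}\Phi_{ij})$ is independent of $\xi$ for all $a,b\ge0$. Hence $\Phi_{ij}=\Phi_{ij}^\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hess}}
In this proof we write $\Psi_{ij}$ for $-\Phi_{ij}$, which is a function of $q$ and $X$ alone. Define the vectors
\[
a_i=D_\tau\Psi_{0i},\quad b_i=D_X\Psi_{0i},\quad\alpha_l=\partial_l\log q,\quad\alpha'_l=\partial_l\log X .
\]
At $\xi=0$ we have $\alpha_0\neq0$, and $\alpha_{-1}=0$, $\alpha'_{-1}=1$ by \eqref{rot}. So $\alpha,\alpha'$ are linearly independent. The tensor
\[
-\Phi_{ijl}=\alpha_lD_\tau\Psi_{ij}+\alpha'_lD_X\Psi_{ij}
\]
is symmetric. Contracting it with a vector annihilated by $\alpha$ and $\alpha'$ shows that $D_\tau\Psi$ and $D_X\Psi$ lie in the symmetric square of the plane spanned by $\alpha,\alpha'$. Their zeroth rows are $a$ and $b$. These span the plane, since $a_0=1$, $b_0=0$ and $b_1\neq0$. Hence there are scalars $f,f'$ with
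\begin{equation}\label{rauch}
D_\tau\Psi=a\otimes a+f\,b\otimes b,\qquad D_X\Psi=a\otimes b+b\otimes a+f'\,b\otimes b .
\end{equation}
The $(1,-1)$ entry of the second equation gives $f'=0$. Its $(i,i)$ entry then gives $\psi_{ii}=\psi_{0i}D_\tau\psi_{0i}$. Inserting this in the first equation yields $D_\tau^2\psi_{0i}=i^2f\psi_{0i}$, and $i=1$ shows $f=F$. Therefore $i\psi_{0i}$ and $ij\psi_{ij}$ satisfy \eqref{KZ}.

It remains to compare constant terms. The $q^{-1}$-coefficient of \eqref{K3} and \eqref{MO} give $i\psi_{0i}=p^{i/2}-p^{-i/2}+O(q)$. For $i,j\neq0$, note that $q=0$ means $h=0$, and evaluate $\CE$ at $\ell=0$. By the formula of Carlsson and Okounkov \cite{CO} for trivial $\CL$ and $K_S$, the class $c_{n+n'}(\mathsf E)$ is the diagonal if $n=n'$ and zero otherwise. On the diagonal $\mathsf E=T_{S^{[n]}}$ and $G=I$. So
\[
\CE|_{\ell=0}=\langle\mathrm{id}\rangle=\exp\Big(-\sum_{m>0}\frac1m\int_Su_mu_{-m}\Big),
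\]
and $\psi_{ij}=\delta_{i+j,0}/|i|+O(q)$, as required. \qed

\medskip
Differentiating \eqref{rot} now gives, at $u_i=s_i$ and for $j\neq0$,
\begin{equation}\label{first}
\Phi_j=\sum_{i\neq0}\frac ij\Psi_{ij}s_i,\qquad t=-\sum_{i\neq0}b_is_i=-T .
\end{equation}

\begin{remark}
For a K3 surface, \eqref{univ} now reads $\langle W_\beta\rangle=-\Coeff_{q^{\beta^2/2}X^0}\,e^{\CQ}/(\Theta^2\Delta)$, in agreement with the prediction of \cite{O1,vIOP}.
\end{remark}

\section{Abelian surfaces}
\subsection{Higher derivatives of the potential}
Let $S=A$ and $\widehat\CQ=\CQ-\frac12\beta^2\log q$. Taylor expansion, Theorem~\ref{thm:hess} and \eqref{first} give $\int_A\Phi=\widehat\CQ+C_3+C_4$, where
\[
C_3=\frac12\sum\Phi_{ijl}\int_A\theta_i\theta_jx_l,\qquad C_4=\frac1{24}\sum\Phi_{ijlm}\int_A\theta_i\theta_j\theta_l\theta_m .
\]
By \eqref{univ} and \eqref{res},
\begin{equation}\label{raw}
\langle W_\beta\rangle=\CT\int_{\widehat A}Je^{\widehat\CQ+C_3+C_4},\qquad
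\langle N_\beta\rangle=\CT\int_{\widehat A}\frac JT\,e^{\widehat\CQ+C_3+C_4}.
\end{equation}

We work over $\Bbbk((q^{1/2}))[X^{\pm1}][[\xi]]$, where $r$ and $Y_\pm$ are units. Put
\[
\nabla_\pm=D_\tau\pm rD_X,\qquad\kappa=\frac{D_\tau F}{4F},\qquad\lambda_\pm=\sum_i\omega_i^\pm\lambda_i .
\]
We have $\omega^\pm=a\pm rb$, $D_\tau b=D_Xa$ and $D_\tau a=FD_Xb$. With \eqref{rauch} this gives
\[
\nabla_\pm\Psi=\omega^\pm\otimes\omega^\pm,\qquad\nabla_\mp\omega^\pm=\kappa(\omega^\pm-\omega^\mp),\qquad[\nabla_+,\nabla_-]=2\kappa(\nabla_--\nabla_+).
\]
Consequently $\nabla_\mp\theta_\pm=\kappa(\theta_\pm-\theta_\mp)$, the same rule holds for $x_\pm$ and $\lambda_\pm$, and
\begin{equation}\label{rules}
\begin{gathered}
\nabla_\mp Y_\pm=\kappa(3Y_\pm+Y_\mp),\qquad\nabla_\mp\zeta_\pm=\kappa(\zeta_\mp-\zeta_\pm),\\
\nabla_\pm\widehat\CQ=Y_\pm\zeta_\pm-\int_A\big(\tfrac12x_\pm^2+\theta_\pm\lambda_\pm\big).
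\end{gathered}
\end{equation}

\begin{lemma}\label{lem:higher}
With $\varepsilon_\pm=v_\pm/Y_\pm$ we have
\[
J=\frac{Y_+Y_-}{4F},\qquad C_3=\sum_\pm\frac{c_\pm}{Y_\pm},\qquad C_4=\frac{\kappa\mu}{Y_+Y_-}-\sum_\pm\frac{(\nabla_\pm-\kappa)\varepsilon_\pm}{Y_\pm}.
\]
\end{lemma}
\begin{proof}
On functions of $q,X$ write $\partial_l=\alpha_l^+\nabla_++\alpha_l^-\nabla_-$. The tensor $\sum_\pm\alpha^\pm\otimes\omega^\pm\otimes\omega^\pm$ is symmetric, so $\alpha^\pm$ is proportional to $\omega^\pm$. By \eqref{rot}, the vector field $\sum_lls_l\partial_l$ acts on these functions as $-D_X=-(\nabla_+-\nabla_-)/2r$. Hence $\alpha^\pm=-\omega^\pm/Y_\pm$, and
\[
\Phi_{ijl}=\sum_\pm\omega_i^\pm\omega_j^\pm\omega_l^\pm/Y_\pm .
\]
This gives $C_3$. Contracting the definition of $J$ with $\partial_0$ gives $D_Xt=-J(Y_+^{-1}+Y_-^{-1})$. By \eqref{first}, $Y_++Y_-=-4FD_Xt$. This gives $J$.

On functions of $q,X,s$ the derivation $\partial_\theta=\sum_l\theta_l\partial_l$ acts as $\sum_{l\neq0}\theta_l\frac{\partial}{\partial s_l}-\sum_\pm\theta_\pm Y_\pm^{-1}\nabla_\pm$. The first sum sends $Y_+$ to $(\nabla_+-\nabla_-)\theta_+$. By \eqref{rules} the terms $\theta_+^3\theta_-$ cancel, and we obtain
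\[
\partial_\theta\frac{\theta_+^3}{Y_+}=-\frac1{Y_+}(\nabla_+-\kappa)\frac{\theta_+^4}{Y_+}+\frac{3\kappa\,\theta_+^2\theta_-^2}{Y_+Y_-}.
\]
The same holds with the signs exchanged, and $C_4=\frac1{24}\int_A\partial_\theta\sum_\pm\theta_\pm^3/Y_\pm$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:two} and~\ref{thm:three}}
We show that all denominators $Y_\pm$ in \eqref{raw} can be removed by integration by parts.

\emph{Step 1: expanding the exponential.} Each of $\theta_\pm$ has four odd coordinates, so any expression of degree at least $5$ in one of them vanishes. For $x,x'\in H^2(A)$, a check in a basis of $H^1(A)$ gives
\[
\Big(\frac12\int_A\theta_\pm^2x\Big)\Big(\frac12\int_A\theta_\pm^2x'\Big)=v_\pm\int_Axx'.
\]
In particular, with $c'_\pm=\frac12\int_A\theta_\mp^2x_\pm$,
\[
c_\pm^2=v_\pm\int_Ax_\pm^2,\qquad\mu c_\pm=v_\pm c_\pm',\qquad\mu c_+c_-=v_+v_-\int_Ax_+x_-,\qquad\mu^2=6v_+v_- .
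\]
Let $\FD_\pm=\nabla_\pm-\kappa+(\nabla_\pm\widehat\CQ)$. By \eqref{rules},
\[
Y_\pm\exp\frac{c_\pm-(\nabla_\pm-\kappa)\varepsilon_\pm}{Y_\pm}
=Y_\pm+c_\pm-(\nabla_\pm-\kappa)\varepsilon_\pm+\frac{\varepsilon_\pm}2\int_Ax_\pm^2=H_\pm-\FD_\pm\varepsilon_\pm .
\]
Therefore
\begin{multline}\label{expand}
Y_+Y_-e^{C_3+C_4}=(H_+-\FD_+\varepsilon_+)(H_--\FD_-\varepsilon_-)\\
+\kappa(\mu+\varepsilon_+c'_++\varepsilon_-c'_-)+\varepsilon_+\varepsilon_-\Big(3\kappa^2+\kappa\int_Ax_+x_-\Big).
\end{multline}

\emph{Step 2: integration by parts.} Write $f\equiv0$ if $F^{-1}e^{\widehat\CQ}f$ is a sum of a $\nabla_+$-derivative and a $\nabla_-$-derivative. The functional $\CT$ vanishes on such sums. The Leibniz rule gives
\begin{equation}\label{parts}
f\,\FD_\pm g\equiv-g\,(\nabla_\pm-3\kappa)f .
\end{equation}
Using \eqref{rules} and $\varepsilon_\pm\theta_\pm=0$ we find
\begin{equation}\label{cross}
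-H_\mp\FD_\pm\varepsilon_\pm\equiv\varepsilon_\pm(\nabla_\pm-3\kappa)H_\mp=\kappa\big(v_\pm-\varepsilon_\pm c'_\pm+\varepsilon_+\varepsilon_-Y_\mp\zeta_\pm\big).
\end{equation}

For the remaining term let
\[
\Pi=Y_+\zeta_-+Y_-\zeta_++\int_Ax_+x_-,\qquad\widetilde\Pi=\Pi+\int_A(\theta_+\lambda_-+\theta_-\lambda_+).
\]
By \eqref{rules}, $\nabla_+\nabla_-\widehat\CQ=2\kappa\nabla_-\widehat\CQ+\kappa\widetilde\Pi$. Together with the commutator of $\nabla_+$ and $\nabla_-$ this gives the operator identity
\[
(\nabla_+-3\kappa)\FD_-=(\FD_--2\kappa)(\nabla_+-\kappa)+\kappa\widetilde\Pi .
\]
Apply \eqref{parts}, then this identity, then \eqref{parts} again. The result is
\[
\FD_+\varepsilon_+\cdot\FD_-\varepsilon_-\equiv(\nabla_--\kappa)\varepsilon_+\cdot(\nabla_+-\kappa)\varepsilon_--\kappa\Pi\,\varepsilon_+\varepsilon_- .
\]
With $\chi_\pm=\frac16\int_A\theta_\pm^3\theta_\mp$ we have $(\nabla_\mp-\kappa)\varepsilon_\pm=-\kappa(Y_\mp\varepsilon_\pm+\chi_\pm)/Y_\pm$. Polarizing the identity $v_+\chi_-=0$ gives $\chi_+\chi_-=-4v_+v_-$. Hence
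\begin{equation}\label{last}
\FD_+\varepsilon_+\cdot\FD_-\varepsilon_-\equiv-(3\kappa^2+\kappa\Pi)\,\varepsilon_+\varepsilon_- .
\end{equation}
When we insert \eqref{cross} and \eqref{last} in \eqref{expand}, all terms containing $\varepsilon_\pm$ cancel. We are left with
\begin{equation}\label{key}
Y_+Y_-e^{C_3+C_4}\equiv H_+H_-+\kappa(v_++\mu+v_-)=4F\,\CV .
\end{equation}

\emph{Step 3: conclusion.} Equations \eqref{raw} and \eqref{key} give the stated kernel of $W_\beta$, expanded around $s_{-1}=1$. The coefficient of each monomial in $u_1,u_2,\dots$ is on both sides a polynomial in $u_{-1},u_{-2},\dots$. So the point of expansion does not matter.

To find the scalar $W_\beta(1)$, take $u_{-1}=1$, $u_1=y\,\pt$ and all other $u_i$ zero. Corollary~\ref{cor}(a), which is deduced below from the kernel alone, gives
\[
\sum_n\frac{(-y)^n}{n!}\,W_\beta(1_{A^{[n]}})=\Coeff_{q^{\beta^2/2}}\ y\Theta^2e^{-y\G}.
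\]
Thus $W_\beta(1)=-\Coeff_{q^{\beta^2/2}}(n\Theta^2\G^{n-1})$. Theorem~\ref{thm:two} now follows from Proposition~\ref{prop:loc}.

Finally, $\nabla_\pm T=\pm Y_\pm/2r$. So the rules \eqref{rules} remain valid if we replace $\widehat\CQ$ by $\widehat\CQ+\rho T$ and $\zeta_\pm$ by $\zeta_\pm\pm\rho/2r$. Hence so does \eqref{key}, and the primitives occurring in Step~2 are polynomials in $\rho$ times $e^{\rho T}$. The substitution $\rho^je^{\rho T}\mapsto(d/dT)^jT^{-1}$ commutes with $\nabla_\pm$. Applying it gives the stated kernel of $N_\beta$. With Proposition~\ref{prop:loc} this proves Theorem~\ref{thm:three}. \qed

\subsection{Proof of Corollary~\ref{cor}}
(a) Here $\theta_\pm=P$. Since $\int_{A\times\widehat A}P^4=24$, we get $4F\int_{\widehat A}\CV=\Pi+8\kappa$. Integration by parts gives $8\kappa\equiv2D_\tau\widehat\CQ$, and by \eqref{rules}
\begin{equation}\label{even}
\Pi+2D_\tau\widehat\CQ=(Y_++Y_-)(\zeta_++\zeta_-)-\frac12\int_A(x_+-x_-)^2 .
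\end{equation}
This is $4F$ times the sum in the statement.

(b) Integration over $\widehat A$ is invariant under translating $P$. So we may assume $\theta_\pm=P\pm r\vartheta$, where $\vartheta=\sum_ib_i\theta_i$. Write $v(\theta)=\frac1{24}\int_A\theta^4$. Then
\[
v_++\mu+v_-=8v(P)+8F^2v(\vartheta).
\]
Since $v_\mp\theta_\pm=\pm2rv_\mp\vartheta$, the difference $H_+H_--v(P)\Pi$ is divisible by $r$. It is even in $r$, hence divisible by $F$. The remaining term $v(P)(\Pi+8\kappa)$ is treated as in (a). It adds to \eqref{even} odd bilinear terms with coefficients
\[
-2D_\tau(\Psi_{ij}-a_i\Psi_{0j})=-2Fb_i(b_j-i\Psi_{0j}).
\]
So the denominator $F$ cancels.

Every remaining factor $F$ or $D_\tau F$ comes with at least two factors $\varphi_i$. By \eqref{KZ}, $F\varphi_i$ and $(D_\tau F)\varphi_i\varphi_j$ are quasi-Jacobi forms, so all coefficients are quasi-Jacobi forms. Each $u_i$ contributes index $|i|/2$, for a total of $n$. If we give $\beta$ and $P$ weight $1$, then $\CQ$ has weight $0$ and $\CV$ has weight $2$. Integration over $\widehat A$ removes four factors $P$, which leaves weight $-2$. \qed

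\begin{example}
Let $n=2$ and let $\beta$ be the class of an elliptic curve in $A$. For $x,x'\in H^2(A)$ we obtain
\[
\int\Fq_2(x)1\cdot Z_\beta\,\Fq_2(x')1=\Coeff_{q^0}(4\varphi_2^2-4\Theta^2\G)\int_Axx'=4(p^{-2}-p^{-1}-p+p^2)\int_Axx'.
\]
This agrees with a direct count on the Kummer surface. Its four fibers of type $I_0^*$ contain $4,16,24,16,4$ classes of square $-2$ and type $(\beta,k)$ for $k=-2,\dots,2$, and each contributes $\frac14k^2(-p)^k$.
\end{example}

\section{Generalized Kummer varieties}
\begin{proof}[Proof of Theorem~\ref{thm:kum}]
(a) The class on the left stays of Hodge type wherever $(\beta,k)$ does. So it equals $c_k(\beta,k)^\vee$ for a number $c_k$. Put $c=\sum_kc_k(-p)^k$.

For $L\in H^2(A)$ let $L_M$ be the associated class on $M=A^{[n]}$. Inside $H^2(M)$ the class $(\beta,k)^\vee$ is $\beta_M-\frac1n\alb^*\beta$ plus a multiple of the exceptional divisor. Choose $L,L'$ with $L\cdot L'=0$ and $\beta\cdot L=\beta\cdot L'=1$. The divisor equation gives
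\[
\int_M\Fq_1(L')\Fq_1(\pt)^{n-1}1\cdot Z_\beta(L_M)=\frac{n-1}{n}\,c .
\]
Now apply Corollary~\ref{cor}(a) with $u_{-1}=1+zL$ and $u_1=z'L'+y\,\pt$. The coefficient of $zz'$ is $\Coeff_{q^{\beta^2/2}}\,y\Theta^4e^{-y\G}$. So the left side equals $\Coeff_{q^{\beta^2/2}}(n-1)\Theta^4\G^{n-2}$, which proves (a).

(b) We use a monodromy argument which Blomme and Carocci \cite{BC} gave for stable maps. For $L\in\widehat A$ consider the rubber Donaldson--Thomas space of $\p(\CO\oplus L)\to A$. For $L=\CO$ it is $Q_2(\beta,k)$. These spaces form a proper family over $\widehat A$. The pullback of the symplectic form defines the semiregularity cosection on the whole family, and it is surjective because $\beta\neq0$. So the family carries a reduced class.

Let $Z_0,Z_\infty$ be the boundary subschemes of a curve $Y$. Up to a fixed sign, $[Z_0]-[Z_\infty]$ is rationally equivalent to $c_1(L)\cap\mathrm{pr}_{A*}[Y]$. Hence
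\begin{equation}\label{albeq}
\alb(Z_0)-\alb(Z_\infty)=\phi_\beta(L),
\end{equation}
where $\phi_\beta\colon\widehat A\to A$ is the isogeny of degree $(\beta^2/2)^2$ defined by $\beta$.

Equation \eqref{albeq} cuts out a fiber bundle over $\widehat A$ with fiber $M\times_AM$. Along a path in $\widehat A$ it is trivialized by translating $Z_0$ by $\phi_\beta(L)/n$. The degree of $\phi_\beta$ is prime to $n$, so the monodromy consists of all maps $(Z_0,Z_\infty)\mapsto(Z_0+a,Z_\infty)$ with $a\in\Gamma$.

The class $\ev_*[Q_2(\beta,k)]^{\red}$ is restricted from the total space, so it is monodromy invariant. Its restriction to $K\times K$ is therefore invariant under $\Gamma\times1$, and annihilates the nontrivial isotypic components. By Proposition~\ref{prop:wc} the two-point operator acts on them by $-\sum_k\varrho_{\beta,k}(-p)^k$. This is the scalar term of Theorem~\ref{thm:two}.
\end{proof}

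\end{document}
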